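\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\overline{B}}
\newcommand{\EHI}{\mathrm{EHI}}
\newcommand{\PHI}{\mathrm{PHI}(\Psi)}
\newcommand{\APHI}{\mathrm{APHI}(\Psi)}
\newcommand{\UJS}{\mathrm{UJS}(\Psi)}
\newcommand{\EP}{\mathrm{E}(\Psi)}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\capa}{\operatorname{cap}}

\title{\textbf{The elliptic Harnack inequality for jump processes:\\ a parabolic characterization, and H\"older regularity}}
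\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Hunt process on $\R^d$, $d\ge2$, or on a more general doubling space. We assume no symmetry and no bound on the jump kernel. We prove that some time change of $X$ satisfies a time-averaged parabolic Harnack inequality if and only if $X$ satisfies the elliptic Harnack inequality (EHI) and, with probability bounded below, leaves each ball without overshooting it by more than a fixed factor. This extends the time change theorem of Barlow and Murugan from symmetric diffusions to non-reversible processes with jumps. We determine exactly which time changes work, and when the time average can be removed. We also settle the question of whether EHI implies H\"older regularity in the non-local case. It does not, even for isotropic L\'evy processes. It does always imply a modulus of continuity given by a Wiener-type series, and this modulus is H\"older whenever mean exit times scale polynomially.
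\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Moser \cite{Mo}, Harnack inequalities have been a standard route to regularity. For a symmetric diffusion, the content of the elliptic Harnack inequality (EHI) is well understood. It implies that harmonic functions are H\"older continuous. Together with volume doubling and estimates on mean exit times, it is equivalent to the parabolic Harnack inequality; see Grigor'yan and Telcs \cite{GT} for graphs, and also Hebisch and Saloff-Coste \cite{HS}. Moreover, on a doubling space, a symmetric diffusion satisfies EHI exactly when some time change of it satisfies a parabolic Harnack inequality. This last result, due to Barlow and Murugan \cite{BM} and developed in \cite{BCM,KMu}, underlies the present theory of EHI.

Much less is known for processes with jumps, whose Harnack inequalities have been studied intensively since Bass and Levin \cite{BL}. Here EHI applies only to functions that are non-negative on the whole space, so Moser's oscillation argument breaks down. Two questions have remained open.
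\begin{enumerate}
\item Does EHI imply H\"older regularity? Chen, Kumagai and Wang \cite{CKW1} raise this question and suspect that the answer is negative. Malmquist \cite{Mal}, who gives criteria for an isotropic unimodal L\'evy process to satisfy or violate EHI, records it as unsolved.
\item Can a process satisfying EHI be given a clock with which it has a good parabolic theory? As noted in \cite[Section 1.2]{CKW1}, the construction of \cite{BM} depends on the continuity of paths.
\end{enumerate}

The closest earlier results control the long jumps by a separate hypothesis. For symmetric pure jump processes, \cite{CKW1} derives H\"older regularity from EHI, an exit time bound, and a pointwise upper bound on the jump kernel. The same kernel bound appears in the characterization of the parabolic Harnack inequality by EHI given there, which builds on \cite{CKW2}. Hansen \cite{Han} derives H\"older continuity from a Harnack inequality and a weak scaling hypothesis on exit distributions. For operators of order close to zero, Kassmann and Mimica \cite{KMi} obtain moduli of continuity that are weaker than H\"older.

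We answer both questions, without using symmetry, a reference measure, or a Dirichlet form. In summary:
\begin{itemize}
\item Up to a time change, EHI together with a necessary condition on overshoots is \emph{equivalent} to a parabolic Harnack inequality whose supremum is averaged in time (Theorem \ref{t:main}). For diffusions, reversible or not, the overshoot condition and the average both disappear.
\item The clocks that work are exactly those with regular mean exit times (Theorem \ref{t:parabolic}).
\item EHI alone gives an explicit modulus of continuity (Theorem \ref{t:modulus}), but does not give H\"older continuity (Theorem \ref{t:counter}).
\end{itemize}

\subsection{Setting and main results}

Let $(M,d)$ be an unbounded geodesic metric space whose closed balls $\cB(x,r)$ are compact. If $B=B(x,r)$ is an open ball, we write $AB=B(x,Ar)$. We assume that $M$ is \emph{doubling}: each ball is covered by a bounded number of balls of half its radius. We also assume that $M$ is \emph{annularly connected}: there is $L_0\geq2$ such that any two points of $\{r\le d(x,\cdot)\le2r\}$ are joined by a path in $\{r/L_0\le d(x,\cdot)\le L_0r\}$. The basic example is $\R^d$ with $d\ge2$.

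Let $X$ be a Hunt process on $M$ with infinite lifetime, defined from every starting point, that almost surely leaves every ball. Put
\[
T_F=\inf\{t\ge0:X_t\in F\},\qquad \tau_D=T_{M\setminus D},\qquad E(x,r)=\E_x\tau_{B(x,r)},
\]
\[
P_t^Df(x)=\E_x[f(X_t);\,t<\tau_D],\qquad G_Df(x)=\E_x\int_0^{\tau_D}f(X_t)\,dt .
\]
All functions are Borel. The letters $c,C,\theta$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

\begin{definition}[Harmonic and caloric functions]
Let $D$ be open. A bounded or non-negative $h:M\to\R$ is \emph{harmonic} on $D$ if $h(y)=\E_yh(X_{\tau_U})$ for all open $U\Subset D$ and $y\in U$. A bounded $u:(t_0,t_1]\times M\to\R$ is \emph{caloric} on $(t_0,t_1]\times D$ if, for the same $U$ and $y$,
\[
u(t,y)=\E_y\,u(t-s\wedge\tau_U,\,X_{s\wedge\tau_U})\qquad\text{for }t\in(t_0,t_1],\ 0\le s<t-t_0 .
\]
\end{definition}

By the strong Markov property, $\E_yg(X_{\tau_B})$ is harmonic on the ball $B$, and $\E_yg(t-\tau_B,X_{\tau_B})$ is caloric on $\R\times B$, for any bounded $g$. Bounded harmonic functions are caloric.

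\begin{definition}[Elliptic conditions]
We say that $\EHI$ holds if there is $H\ge1$ such that
\[
\sup_{B(x,r/2)}h\le H\inf_{B(x,r/2)}h
\]
for all $x,r$ and all $h$ that are non-negative on $M$ and harmonic on $B(x,r)$. We say that $X$ has \emph{bounded overshoot} ($\BO$) if there are $A_0>1$ and $c_0>0$ such that
\[
\P_x\big(X_{\tau_{B(x,r)}}\in B(x,A_0r)\big)\ge c_0\qquad\text{for all }x,r .
\]
\end{definition}

By chaining along geodesics, the ratio $1/2$ in $\EHI$ can be replaced by any other number in $(0,1)$. It suffices to check $\EHI$ for bounded functions, as one sees by applying it to $\E_y(h\wedge n)(X_{\tau_{B(x,r')}})$ with $r'<r$.

A function $\Psi:M\times(0,\infty)\to(0,\infty)$ is a \emph{scale function} if, for some $0<\alpha\le\beta$,
\begin{equation}\label{e:scale}
c\,(R/r)^\alpha\le\frac{\Psi(x,R)}{\Psi(y,r)}\le C\,(R/r)^\beta\qquad\text{whenever }r\le R\text{ and }d(x,y)\le R .
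\end{equation}

\begin{definition}[Parabolic conditions]
Let $\Psi$ be a scale function. Each condition below is required for all balls $B=B(x,r)$, with $T=\Psi(x,r)$ and with constants independent of $B$.
\begin{itemize}
\item $\EP$: $E(x,r)\asymp T$.
\item $\APHI$, the \emph{averaged parabolic Harnack inequality}: for some constant $b>2$, every $u\ge0$ that is caloric on $(0,2bT]\times4B$ satisfies
\begin{equation}\label{e:aphi}
\sup_{y\in B}\frac1T\int_T^{2T}u(t,y)\,dt\le C\inf_{[bT,2bT]\times B}u .
\end{equation}
\item $\PHI$: the same, with $\sup_{[T,2T]\times B}u$ on the left side.
\item $\UJS$: for all $y\in B$, $t>0$ and Borel $F\subseteq M\setminus4B$,
\[
\P_y(\tau_B\le t,\ X_{\tau_B}\in F)\le C\,\frac tT\,\P_x(X_{\tau_{4B}}\in F).
\]
\end{itemize}
\end{definition}

The last condition says that the rate of jumping from $y$ into $F$ is at most a constant times its average under the occupation measure of $4B$. It is a version of the condition UJS of \cite{BBK,CKW2} that needs no reference measure. It holds trivially if the paths are continuous.

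A \emph{time change} of $X$ is a process $Y_t=X_{\Gamma^{-1}(t)}$, where $\Gamma$ is a finite, continuous, strictly increasing additive functional with $\Gamma_\infty=\infty$. It is again a Hunt process \cite[Chapter V]{BG}, with the same exit distributions as $X$. So $\EHI$ and $\BO$ are invariant under time changes. Our main result is the following.

\begin{theorem}\label{t:main}
The following are equivalent.
\begin{itemize}
\item[(a)] $X$ satisfies $\EHI$ and $\BO$.
\item[(b)] Some time change of $X$ satisfies $\EHI$ and $\EP$, for some scale function $\Psi$.
\item[(c)] Some time change of $X$ satisfies $\APHI$, for some scale function $\Psi$.
\end{itemize}
If $X$ has continuous paths, then it satisfies $\EHI$ if and only if some time change of it satisfies $\PHI$ for some scale function $\Psi$.
\end{theorem}

For a fixed clock, we prove the following.

\begin{theorem}\label{t:parabolic}
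For every scale function $\Psi$,
\[
\APHI\iff\EHI+\EP,\qquad\qquad \PHI\iff\EHI+\EP+\UJS .
\]
If $\EHI$ and $\EP$ hold, $T=\Psi(x,r)$, and $u$ is caloric on $(0,T]\times B(x,2r)$, then
\begin{equation}\label{e:phr}
|u(t,y)-u(t',y')|\le C\Big(\frac{|t-t'|}{T}+\frac{d(y,y')}{r}\Big)^\theta\sup_{(0,T]\times M}|u|
\end{equation}
for all $t,t'\in[T/2,T]$ and $y,y'\in B(x,r)$.
\end{theorem}

\begin{remark}
(i) The time average cannot be dropped from the first equivalence. Take a non-degenerate symmetric $\alpha$-stable process on $\R^d$ whose spectral measure is Ahlfors regular of dimension in $(d-1-\alpha,d-1)$. It satisfies the relative Kato condition, and hence $\EHI$, by \cite[Theorem 3]{BS}; and $E(x,r)\asymp r^\alpha$. Its L\'evy measure is singular, while its exit distributions from balls are absolutely continuous. Taking $F$ open and letting $t\to0$, we see that $\UJS$ fails.

(ii) Annular connectivity is used only to prove Lemma \ref{l:hit}. On other doubling geodesic spaces, our proofs apply to every process that satisfies the conclusion of that lemma. Some hypothesis is needed: uniform motion on $\R$ satisfies $\EHI$ and $E(x,r)=r$, but neither \eqref{e:aphi} nor \eqref{e:phr}.
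\end{remark}

\subsection{Continuity of harmonic functions}

The next theorem assumes nothing but $\EHI$. Define
\[
q(x,r)=\P_x\big(X_{\tau_{B(x,r/2)}}\in B(x,r)\big),\qquad W(x,r,R)=\sum_{k\ge0:\ 2^{-k}R>r}q(x,2^{-k}R).
\]
Thus $W$ is the expected number of dyadic scales between $r$ and $R$ that the running maximum of $d(x,X_t)$ does not skip. A point $x$ is \emph{instantaneous} if $\P_x(\tau_{\{x\}}=0)=1$.

\begin{theorem}\label{t:modulus}
Assume $\EHI$. If $h\ge0$ is harmonic on $B(x,R)$, $r\le R/2$ and $y\in B(x,r)$, then
\[
|h(y)-h(x)|\le15H\exp\Big(-\frac{W(x,r,R)}{2H}\Big)\,h(x).
\]
\end{theorem}

\begin{corollary}\label{c:modulus}
Assume $\EHI$, and let $h,r,R,y$ be as in Theorem \ref{t:modulus}.
\begin{itemize}
\item[(a)] If $x$ is instantaneous, then $h$ is continuous at $x$.
\item[(b)] If $\E_w\tau_{B(z,2s)}\le C_0E(z,s)<\infty$ for all $w,z,s$, then
\[
|h(y)-h(x)|\le15H\Big(\frac{E(x,r)}{E(x,R)}\Big)^{1/(2HC_0)}h(x).
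\]
\item[(c)] $\EP$ implies $\BO$. Under $\BO$ we have $|h(y)-h(x)|\le C(r/R)^\theta h(x)$.
\end{itemize}
\end{corollary}

The proofs of these two statements use neither doubling nor any connectivity of $M$. By Pruitt's estimate \cite{Pr}, the hypothesis of (b) holds for every non-constant L\'evy process. The last assertion of (c) is essentially Hansen's theorem \cite{Han}.

\subsection{Counterexample}

\begin{theorem}\label{t:counter}
For every $d\ge1$ there is an isotropic pure jump L\'evy process on $\R^d$, with L\'evy density $\nu(z)\asymp|z|^{-d}(1+|z|)^{-1/2}$, that satisfies $\EHI$ and has the following property. There is a bounded function $h$, harmonic on $B(0,1)$, such that the estimate
\begin{equation}\label{e:logmod}
|h(x)-h(y)|\le C\big(\log(1/|x-y|)\big)^{-p}
\end{equation}
fails on every neighborhood of $0$, for all $C$ and all $p>1$. In particular, $h$ is not H\"older continuous near $0$.
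\end{theorem}

This process is a bounded perturbation of a geometric stable process \cite{SSV}, and $E(x,r)\asymp1/\log(1/r)$ for small $r$. So Corollary \ref{c:modulus}(b) gives \eqref{e:logmod} for some $p>0$, and is sharp apart from the exponent. By Corollary \ref{c:modulus}(c) the process violates $\BO$. Hence $\BO$ cannot be omitted from Theorem \ref{t:main}.

\section{Exit distributions}

In this section we prove Theorem \ref{t:modulus} and Corollary \ref{c:modulus}. In place of the oscillation of $h$, we follow its mean deviation under the exit distributions. This quantity already accounts for the long jumps, so no tail term appears.

Fix $x$ and $R$. Let $B_k=B(x,2^{-k}R)$, let $\omega_k^y$ be the law of $X_{\tau_{B_k}}$ under $\P_y$, and put $\omega_k=\omega_k^x$ and $q_k=\omega_{k+1}(B_k)=q(x,2^{-k}R)$. The strong Markov property and $\EHI$ give
\begin{equation}\label{e:omega}
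\omega_k=\int\omega_k^y\,\omega_j(dy)\quad(j\ge k),\qquad\qquad H^{-1}\omega_k\le\omega_k^y\le H\omega_k\quad(y\in B_{k+1}).
\end{equation}
Given $r\le R/2$, define $n$ by $2^{-n}R\le r<2^{-n+1}R$. Then $W:=W(x,r,R)=q_0+\dots+q_{n-1}$.

\begin{proof}[Proof of Theorem \ref{t:modulus}]
Let $g=h-h(x)$ and $a_k=\omega_k(|g|)$ for $k\ge1$. We have $\omega_k(g)=0$, $a_1\le2h(x)$, and $|g(z)|\le\omega_k^z(|g|)$ for every $z\in M$. In particular $(a_k)$ is non-increasing. If $z\in B_{k+1}$, then $\omega_k^z-H^{-1}\omega_k$ is a positive measure, so
\[
|g(z)|=\big|(\omega_k^z-H^{-1}\omega_k)(g)\big|\le\omega_k^z(|g|)-H^{-1}a_k .
\]
Integrating over $z\in M$ against $\omega_{k+2}$ gives $a_{k+2}\le(1-q_{k+1}/H)a_k$. Multiplying these inequalities and using monotonicity, we obtain
\[
a_m\le a_1\exp\Big(-\frac{q_2+\dots+q_{m-1}}{2H}\Big).
\]
If $n\ge5$, then $y\in B_{n-1}$ gives $|g(y)|\le Ha_{n-2}\le2He^{-(W-4)/(2H)}h(x)$, and $2e^2<15$. If $n\le4$, then $W\le4$ and the claim follows directly from $\EHI$.
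\end{proof}

The non-increasing sequence $t_k=\omega_k(M\setminus B_0)$ obeys the same recursion, since \eqref{e:omega} gives $t_k\ge t_{k+2}+q_{k+1}t_k/H$. Therefore
\begin{equation}\label{e:tailW}
\P_x\big(X_{\tau_{B(x,r)}}\notin B(x,R)\big)\le t_{n-1}\le e^2e^{-W/(2H)} .
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:modulus}]
(a) If $\sum q_k<\infty$, then by the Borel--Cantelli lemma the positive sequence $\tau_{B_k}$ is eventually constant, $\P_x$-almost surely. Its limit is $\tau_{\{x\}}$, so $x$ is not instantaneous. Hence $W\to\infty$ as $r\to0$ at an instantaneous point.

(b) Let $e_k=\E_x\tau_{B_k}$. The strong Markov property gives $e_k\le(1+C_0q_k)e_{k+1}$. Thus
\begin{equation}\label{e:EW}
E(x,R)/E(x,r)\le e_0/e_n\le e^{C_0W}.
\end{equation}

(c) Under $\EP$ the hypothesis of (b) holds, and \eqref{e:EW} gives
\begin{equation}\label{e:Wlog}
W(x,r,R)\ge c\log(R/r)-C .
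\end{equation}
With \eqref{e:tailW}, this implies $\BO$. Now assume only $\BO$, and choose $l$ with $2^l\ge A_0$. If $k\le i<k+l$ and the process leaves $B_{k+l}$ by landing in $B_i\setminus B_{i+1}$, then it leaves $B_{i+1}$ by landing in $B_i$. So $c_0\le\omega_{k+l}(B_k)\le q_k+\dots+q_{k+l-1}$, and \eqref{e:Wlog} holds again. Apply Theorem \ref{t:modulus}.
\end{proof}

\section{Preliminary facts about processes with bounded overshoot}\label{s:prelim}

In this section we assume $\EHI$ and $\BO$. By Corollary \ref{c:modulus}(c), applied to $h+\|h\|_\infty$, every bounded $h$ that is harmonic on $B(x,R)$ satisfies
\begin{equation}\label{e:holder}
|h(y)-h(x)|\le C\big(d(x,y)/R\big)^\theta\|h\|_\infty\qquad(y\in M).
\end{equation}
Given $s>0$, let $\sigma_0=0$ and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $X$ leaves $B(X_{\sigma_i},s)$. We call the intervals $[\sigma_i,\sigma_{i+1}]$ the \emph{steps of size $s$}.

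\begin{lemma}\label{l:steps}
For all $x,r,s$ and $n\ge1$, we have $\P_x(\sigma_n\ge\tau_{B(x,r)})\le Cn(ns/r)^\theta$.
\end{lemma}

\begin{proof}
We may assume $s\le r/(2n)$. On the event in question, $d(X_{\sigma_i},X_{\sigma_{i+1}})\ge r/n$ for some $i<n$. Apply \eqref{e:tailW} and \eqref{e:Wlog} to each $i$.
\end{proof}

\begin{lemma}\label{l:hit}
There are $L\ge3$ and $c_1>0$ such that $\P_y(T_{\cB(x,r)}<\tau_{B(x,Lr)})\ge c_1$ whenever $d(x,y)\le2r$.
\end{lemma}

\begin{proof}
We may assume $d(x,y)>r$. Let $L=3L_0+1$, $s=r/(3A_0)$ and $\rho=s/(8L_0)$. Cover the annulus $\{s\le d(x,\cdot)<r/3\}$ by a bounded number of closed balls of radius $\rho$ centered in it. By $\BO$, for one such ball $F=\cB(z,\rho)$ the function $h(w)=\P_w(T_F<\tau_{B(x,Lr)})$ satisfies $h(x)\ge c$.

Both $d(z,x)$ and $d(z,y)$ lie in $[s,3r]$. Using geodesics towards $z$ and annular connectivity, join $x$ to $y$ by a path in $\{8\rho\le d(z,\cdot)\le3L_0r\}$. For each $w$ on this path, $h$ is harmonic on $B(w,4\rho)$. The path is connected and is covered by a bounded number of the balls $B(w,2\rho)$. Hence $\EHI$ gives $h(y)\ge c\,h(x)$. Since $F\subseteq B(x,r)$, we are done.
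\end{proof}

Let $z_0,\dots,z_n$ be points with $d(z_{i-1},z_i)\le s$, and start $X$ in $\cB(z_0,s)$. An \emph{attempt to follow the chain} consists of $n$ stages. Stage $i$ ends when $X$ enters $\cB(z_i,s)$, which is a success, or leaves $B(z_i,Ls)$, which ends the attempt. By Lemma \ref{l:hit}, all stages succeed with probability at least $c_1^n$. Take $s=\eps r/L$ and a chain along geodesics from $y$ to $x$ to $z$. We find that, for $\eps\in(0,1)$,
\begin{equation}\label{e:tube}
\P_y\big(T_{\cB(z,\eps r)}<\tau_{B(x,(1+\eps)r)}\big)\ge c_\eps\qquad\text{for all }y,z\in\cB(x,r).
\end{equation}

\begin{lemma}\label{l:escape}
Let $f\ge0$, and suppose that $G_{B(z,r)}f\le1$ for every $z\in M$. Then $G_{B(x,Ar)}f\le C_A$ for all $x\in M$ and $A\ge1$.
\end{lemma}

\begin{proof}
Let $s=r/L$. Fix finitely many chains with $n\le C_A$ stages, all ending outside $B(x,(A+1)r)$, such that each point of $B(x,Ar)$ is within $s$ of the start of one of them. Make successive attempts until $X$ has left $B(x,Ar)$. The expected integral of $f(X_t)$ over one attempt is at most $n$, and the expected number of attempts is at most $c_1^{-n}$.
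\end{proof}

We will also use the usual absorption argument: if $(m_n)$ is bounded, $a\ge0$ and $\Theta\ge1$, then
\begin{equation}\label{e:absorb}
m_n\le a\Theta^n+\frac{m_{n+1}}{2\Theta}\ \text{ for all }n\ge0\qquad\Longrightarrow\qquad m_n\le2a\Theta^n\ \text{ for all }n\ge0 .
\end{equation}

\section{Proof of Theorem \ref{t:parabolic}}

Until Section \ref{ss:converse} we assume $\EHI$ and $\EP$. Then $\BO$ holds, so Section \ref{s:prelim} applies. Note that $\sup_y\E_y\tau_{B(x,r)}\le C\Psi(x,r)$.

\begin{lemma}\label{l:time}
Let $T=\Psi(x,r)$.
\begin{itemize}
\item[(a)] $\P_x(\tau_{B(x,r)}\le t)\le C(t/T)^\theta$ for all $t>0$.
\item[(b)] For every $a>0$ and $y\in\cB(x,r)$, we have $\P_y(\tau_{B(x,2r)}>aT)\ge c_a$.
\item[(c)] There are constants $b_0,\gamma>0$ such that, for $y,z\in B(x,2r)$ and $\rho\le r$,
\[
\P_y\big(T_{\cB(z,\rho)}<\tau_{B(x,3r)},\ T_{\cB(z,\rho)}\le b_0T\big)\ge c(\rho/r)^\gamma .
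\]
\end{itemize}
\end{lemma}

\begin{proof}
The inequality $\E_z\tau\le t+\P_z(\tau>t)\sup_y\E_y\tau$, for $\tau=\tau_{B(z,s)}$, gives
\begin{equation}\label{e:stay0}
\P_z\big(\tau_{B(z,s)}>c\Psi(z,s)\big)\ge c .
\end{equation}

(a) We may assume that $t/T$ is small. Define $s$ by $t=c(s/r)^\beta T$, with $c$ small. By \eqref{e:stay0}, a step of size $s$ starting in $B(x,r)$ lasts longer than $t$ with probability at least $c$. So Lemma \ref{l:steps} gives $\P_x(\tau_{B(x,r)}\le t)\le(1-c)^n+Cn(ns/r)^\theta$. Take $n=\lceil\log(r/s)\rceil$.

(b) By \eqref{e:stay0} and \eqref{e:tube}, with probability at least $c$ the process stays in $B(y,r/2)$ for time $cT$ and then reaches $\cB(x,r)$ before leaving $B(x,2r)$. Repeat this $\lceil a/c\rceil+1$ times.

(c) Follow a chain from $y$ to $z$ with $s=r/L$, as for \eqref{e:tube}. Then use Lemma \ref{l:hit} to enter the balls $\cB(z,2^{-i}s)$ one after another, until $2^{-i}s\le\rho$. There are at most $C+\log_2(r/\rho)$ stages. By Markov's inequality, a stage with target $\cB(w,s')$ succeeds within time $C\Psi(w,s')$ with probability at least $c_1/2$. These times sum to at most $CT$, because $\alpha>0$ in \eqref{e:scale}.
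\end{proof}

\subsection{Regularity in time}

Without symmetry there is no spectral theorem to provide regularity in time. We verify instead the classical resolvent criterion for analyticity, in the uniform norm. The idea is that the process can wait for half a period of $e^{i\xi t}$, and by $\EHI$ it can then still leave a small ball in the same way as before. This forces cancellation. The norm of a measure is its total variation.

\begin{prop}\label{p:analytic}
For every ball $D$ and every $x$, the map $t\mapsto P^D_t(x,\cdot)$ is continuously differentiable in norm on $(0,\infty)$, and
\begin{equation}\label{e:dt}
\|\partial_tP_t^D(x,\cdot)\|\le C/t .
\end{equation}
Moreover, if $|f|\le1$ and $y\in B(x,\rho)\subseteq D$, then
\begin{equation}\label{e:dx}
|P_t^Df(y)-P_t^Df(x)|\le C\big(d(x,y)/\rho\big)^\theta+C\Psi(x,\rho)/t .
\end{equation}
\end{prop}

\begin{proof}
For $\zeta=a+i\xi$ with $a>0$, let $R_\zeta=\int_0^\infty e^{-\zeta t}P_t^D\,dt$. We first show that
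\begin{equation}\label{e:res}
\|R_\zeta g\|_\infty\le C/|\zeta|\qquad\text{for all complex $g$ with }|g|\le1 .
\end{equation}
This is clear if $|\xi|\le a$, so assume $|\xi|>a$. Put $v=R_\zeta g$ and $m=\|v\|_\infty$. Fix $x$. After multiplying $g$ by a unimodular constant, we have $v(x)\ge0$. For a stopping time $\sigma$, let $V_\sigma=e^{-\zeta\sigma}v(X_\sigma)\one_{\{\sigma<\tau_D\}}$. Then $|V_\sigma|\le m$, and the strong Markov property gives
\begin{equation}\label{e:V}
v(x)\le\E_x\operatorname{Re}V_\sigma+\E_x\sigma .
\end{equation}
Choose $r$ so that $\tau=\tau_{B(x,r)}$ satisfies $\sup_y\E_y\tau\le1/(16H|\xi|)$, while $\Psi(x,r)\ge c/|\xi|$. Let $\eta=1/(4|\xi|)$, so that $\P_y(\tau>\eta)\le1/(4H)$ for all $y$. Let $F=\{\operatorname{Re}v\ge m/2\}$.

Suppose first that $\P_x(X_\tau\in F)\le1/2$, and take $\sigma=\tau$. With probability at least $1/4$ we have $X_\tau\notin F$ and $\tau\le\eta$. On this event $\operatorname{Re}V_\sigma\le3m/4$.

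Otherwise, $\EHI$ gives $\P_y(X_\tau\in F,\ \tau\le\eta)\ge1/(4H)$ for all $y\in B(x,r/2)$. Let $t_*=\pi/|\xi|$, and let $\sigma$ be the first time $t\ge t_*$ with $X_t\notin B(x,r)$. By Lemma \ref{l:time}(b), $\P_x(X_{t_*}\in B(x,r/2))\ge c$. So, with probability at least $c$, we have $X_\sigma\in F$ and $\sigma\le t_*+\eta$. On this event $|e^{-i\xi\sigma}+1|\le1/4$, and hence $\operatorname{Re}V_\sigma\le0$.

In both cases \eqref{e:V} gives $|v(x)|\le(1-c)m+5/|\xi|$. Taking the supremum over $x$ proves \eqref{e:res}.

Since $\int_0^\infty t^2e^{-\zeta t}P_t^D\,dt=2R_\zeta^3$, Fourier inversion gives
\[
t^2e^{-at}P_t^D(x,\cdot)=\frac1\pi\int_\R e^{i\xi t}R^3_{a+i\xi}(x,\cdot)\,d\xi\qquad(t>0).
\]
Indeed, the integral converges in norm by \eqref{e:res}. When tested against a bounded continuous function, the two sides agree for almost every $t$ and are right-continuous in $t$. The right side is continuously differentiable, and the norm of its derivative is at most $C\int|\xi|\,|a+i\xi|^{-3}d\xi\le C/a$. Choosing $a=1/t$ yields \eqref{e:dt}.

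Finally, let $w=P_t^Df$ and $g=\partial_tP_t^Df$. Then $|g|\le C/t$ and $\partial_sP^D_{t+s}f=P^D_sg$, so $w=-G_Dg$. With $B=B(x,\rho)$, the strong Markov property gives $w(y)=\E_yw(X_{\tau_B})-G_Bg(y)$. Apply \eqref{e:holder} to the first term to obtain \eqref{e:dx}.
\end{proof}

\begin{proof}[Proof of \eqref{e:phr}]
Let $|u|\le1$ and $\delta=|t-t'|/T+d(y,y')/r$. We may assume that $\delta$ is positive and small. Put $\kappa=(\alpha\wedge1)/4$, $t_0=t\wedge t'-\delta^\kappa T$, $f=u(t_0,\cdot)$ and $D=B(y,r/2)$. By Lemma \ref{l:time}(a),
\[
|u(t,y)-P^D_{t-t_0}f(y)|+|u(t',y')-P^D_{t'-t_0}f(y')|\le C\delta^{\kappa\theta}.
\]
By \eqref{e:dt}, and \eqref{e:dx} with $\rho=\delta^{1/2}r$,
\[
|P^D_{t-t_0}f(y)-P^D_{t'-t_0}f(y')|\le C\big(\delta^{1-\kappa}+\delta^{\theta/2}+\delta^{\alpha/2-\kappa}\big).\qedhere
\]
\end{proof}

\subsection{The averaged Harnack inequality}

Fix $x$ and $r$, and let $T=\Psi(x,r)$, $b_1=b_0+3$ and $b=b_0+b_1+2$. Let $u\ge0$ be caloric on $(0,2bT]\times B(x,4r)$. For an interval $I$, write $u_I(y)=\int_Iu(t,y)\,dt$ and $I^\eta=I+[-\eta,\eta]$. Put
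\[
\mathcal U=\sup_{B(x,3r/2)}u_{[3T/4,\,9T/4]},\qquad\qquad \ell=\inf_{B(x,2r)}u_{(0,b_1T]} .
\]
We prove $\APHI$ by showing that
\begin{equation}\label{e:two}
\mathcal U\le C\ell\qquad\text{and}\qquad \ell\le CT\inf_{[bT,2bT]\times B(x,r)}u .
\end{equation}
The first inequality rests on the fact that time integrals of $u$ are nearly harmonic on small balls.

\begin{lemma}\label{l:avg}
Let $B=B(z,\rho)\Subset B(x,4r)$ satisfy $\sup_y\E_y\tau_B\le\eps\eta$, where $\eps\le1/2$. Let $I^{3\eta}\subseteq(0,2bT]$, and put $h(y)=\E_yu_{I^\eta}(X_{\tau_B})$. Then
\[
\sup_Bh\le2\sup_Bu_{I^{2\eta}}\qquad\text{and}\qquad u_I(z)\le H\inf_{B(z,\rho/2)}u_{I^{2\eta}}+3H\eps\sup_Bu_{I^{2\eta}} .
\]
\end{lemma}

\begin{proof}
We have $\P_y(\tau_B>\eta)\le\eps$. Take $s=\eta$ and $U=B$ in the definition of a caloric function, and integrate in $t$. This gives
\[
u_I(z)\le h(z)+\eps\sup_Bu_{I^\eta},\qquad\qquad u_{I^{2\eta}}(y)\ge\E_y[u_{I^\eta}(X_{\tau_B});\,\tau_B\le\eta]\quad(y\in B).
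\]
By the second inequality and the Markov property at time $\eta$, we have $h\le u_{I^{2\eta}}+\eps\sup_Bh$ on $B$. This proves the first claim, and shows that $h\le u_{I^{2\eta}}+2\eps\sup_Bu_{I^{2\eta}}$ on $B$. Since $h(z)\le H\inf_{B(z,\rho/2)}h$, the second claim follows.
\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{e:two}]
Let $y,z\in B(x,2r)$, $\rho\le r$ and $J\subseteq[T/2,5T/2]$. Let $\sigma$ be the exit time from $B(x,3r)\setminus\cB(z,\rho/4)$. Then $u(t,y)\ge\E_y[u(t-\sigma,X_\sigma);\,\sigma<t]$. Integrating over $t\in(0,b_1T]$ gives $u_{(0,b_1T]}(y)\ge\E_y[u_J(X_\sigma);\,\sigma\le b_0T]$. By Lemma \ref{l:time}(c),
\begin{equation}\label{e:infJ}
\inf_{B(z,\rho/2)}u_J\le C(r/\rho)^\gamma\ell .
\end{equation}
Now let $I_n=[T,2T]^{(1-2^{-n})T/2}$ and $\eta_n=2^{-n-3}T$, so that $I_{n+1}=I_n^{2\eta_n}$. Let $m_n$ be the supremum of $u_{I_n}$ over $B(x,(2-2^{-n})r)$, so that $m_1=\mathcal U$. Put $p=1\vee\alpha^{-1}$ and $\rho_n=c_\eps2^{-np}r$. If $c_\eps$ is small, then $\rho_n\le2^{-n-1}r$, and by \eqref{e:scale} Lemma \ref{l:avg} applies to $B(z,\rho_n)$, $I_n$ and $\eta_n$ for every $z\in B(x,2r)$. Together with \eqref{e:infJ}, it gives
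\[
m_n\le C_\eps2^{np\gamma}\ell+3H\eps\,m_{n+1}.
\]
Choose $\eps=2^{-p\gamma}/(6H)$ and apply \eqref{e:absorb}.
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{e:two}]
Let $D=B(x,2r)$ and $\delta=b_1/n$, where $n$ is a large integer. For $y\in B(x,r)$, let $\nu_y$ be the positive part of the measure
\[
P_T^D(y,\cdot)-\int_T^{T+\delta T}|\partial_tP_t^D(y,\cdot)|\,dt .
\]
Then $\nu_y\le P_t^D(y,\cdot)$ for all $t\in[T,T+\delta T]$. By Lemma \ref{l:time}(b) and \eqref{e:dt}, we can fix $n$ so that $\nu_y(D)\ge c$.

Let $s_i=T+i\delta T$ for $1\le i\le n$. If $(i-1)\delta T<t\le i\delta T$, then
\[
u(s_i,y)\ge P^D_{s_i-t}[u(t,\cdot)](y)\ge\nu_y(u(t,\cdot)).
\]
Integrating in $t$ and summing over $i$, we get $\delta T\sum_iu(s_i,y)\ge\nu_y(u_{(0,b_1T]})\ge c\ell$. So $B(x,r)$ is covered by the $n$ sets $F_i=\{u(s_i,\cdot)\ge c\ell/T\}$.

By Lemma \ref{l:time}(b), $P_T^D(x,B(x,r))\ge c$. Hence $P_T^D(x,F_i)\ge c$ for some $i$. By \eqref{e:dx}, there is a constant $\eps\in(0,1/2)$ such that $P_T^D(\cdot,F_i)\ge c$ on $B(x,2\eps r)$. Thus
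\[
u(s_i+T,\cdot)\ge c\ell/T\qquad\text{on }B(x,2\eps r).
\]
Finally, let $s\in[bT,2bT]$ and $y\in B(x,r)$. Then $t=s-s_i-T$ lies in $[b_0T,2bT]$. By parts (c) and (b) of Lemma \ref{l:time}, with $\P_y$-probability at least $c$ the process enters $\cB(x,\eps r)$ by time $b_0T$ without leaving $B(x,3r)$, and then stays in $B(x,2\eps r)$ until time $t$. Therefore $u(s,y)\ge c\ell/T$.
\end{proof}

\subsection{Removing the average}

Assume in addition $\UJS$. By \eqref{e:two}, to prove $\PHI$ it is enough to show that $u\le C\mathcal U/T$ on $[T,2T]\times B(x,r)$. Let
\[
Q_n=[T,2T]^{(1-2^{-n})T/4}\times B\big(x,(3-2^{-n})r/2\big),\qquad m_n=\sup_{Q_n}u .
\]
Fix $(t,z)\in Q_n$. With $p$ as above, put $\rho=c2^{-np}r$, $B=B(z,\rho)$, $T'=\Psi(z,\rho/2)$, $I=[t-T',t]$ and $\eta=2\sup_y\E_y\tau_{4B}$. If $c$ is small, then $I^{3\eta}\times4B\subseteq Q_{n+1}$. On $I\times M$, write $u=u_1+u_2$, where
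\[
u_2(s,y)=\E_y\big[u(s-\tau_B,X_{\tau_B});\ s-\tau_B\in I,\ X_{\tau_B}\notin4B\big].
\]
Both terms are caloric on $(t-T',t]\times B$, and $0\le u_1\le m_{n+1}$ on all of $I\times M$.

By $\UJS$ and the Markov property, the $\P_z$-law of $(\tau_B,X_{\tau_B})$ on $(0,\infty)\times(M\setminus4B)$ is at most $(C/T')\,ds\otimes\P_z(X_{\tau_{4B}}\in\cdot)$. The first claim of Lemma \ref{l:avg}, applied to $4B$, then gives
\[
u_2(t,z)\le(C/T')\,\E_zu_I(X_{\tau_{4B}})\le C\mathcal U/T' .
\]
For $\eps\le1/2$, compare $u_1(t,z)$ with its average over $[t-\eps T',t]$. By \eqref{e:phr},
\[
u_1(t,z)\le\mathcal U/(\eps T')+C\eps^\theta m_{n+1}.
\]
Since $T'\ge c2^{-np\beta}T$, we obtain $m_n\le C_\eps2^{np\beta}\mathcal U/T+C\eps^\theta m_{n+1}$. For small $\eps$, \eqref{e:absorb} gives $m_0\le C\mathcal U/T$, as required.

\subsection{The converse implications}\label{ss:converse}

Assume $\APHI$. Applying it to bounded harmonic functions gives $\EHI$. Let $B=B(x,r)$ and $T=\Psi(x,r)$. The function $w(t,y)=\P_y(\tau_{4B}>t)$ is caloric on $\R\times4B$ and non-increasing in $t$. Applying \eqref{e:aphi} to its time shifts gives $w(t+T,x)\ge c\,w(t,x)$. Hence
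\begin{equation}\label{e:stayconv}
\P_x(\tau_{4B}>nT)\ge c^n\qquad(n\ge1),
\end{equation}
which proves the lower bound in $\EP$.

For the upper bound, choose $z$ with $d(x,z)=3r/4$, and let $u(t,y)=\P_y(X_t\in B(z,r/4))$. By \eqref{e:stayconv} at $z$ and by \eqref{e:scale}, $u(t,z)\ge c$ for $t\le2T$. So \eqref{e:aphi} gives $\P_y(\tau_{B(x,r/2)}\le bT)\ge u(bT,y)\ge c$ for all $y\in B$. By the Markov property, $E(x,r/2)\le CT$.

Now assume $\PHI$, which implies $\APHI$. Given $F\subseteq M\setminus4B$ and $t>0$, let
\[
u(s,y)=\P_y\big(X_{\tau_{4B}}\in F,\ s-\tau_{4B}\in[2T-t,2T]\big).
\]
For $y\in B$,
\[
\P_y(\tau_B\le t,\ X_{\tau_B}\in F)\le u(2T,y)\le\frac CT\int_\R u(s,x)\,ds=C\frac tT\,\P_x(X_{\tau_{4B}}\in F).
\]
This is $\UJS$, and the proof of Theorem \ref{t:parabolic} is complete.\qed

\section{Proof of Theorem \ref{t:main}}

Theorem \ref{t:parabolic} gives (b)$\iff$(c), and Corollary \ref{c:modulus}(c) gives (b)$\implies$(a). For continuous paths, $\BO$ and $\UJS$ are automatic, so the last assertion follows from the equivalences and Theorem \ref{t:parabolic}. It remains to prove (a)$\implies$(b). Assume $\EHI$ and $\BO$.

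As in \cite{BM}, where the construction of Vol'berg and Konyagin \cite{VK} is adapted, we pass mass from large scales to small ones in such a way that the ratio of mass to capacity decays. We have neither capacities nor a Revuz correspondence, so we first build a substitute for capacity from occupation times. At the end we construct the clock directly on path space.

\subsection{A substitute for capacity}

\begin{lemma}\label{l:atom}
For all $x,r$ there is a bounded function $f_{x,r}\ge0$, vanishing outside $B(x,r)$, such that for every $A\ge1$,
\[
G_{B(x,2Ar)}f_{x,r}\le C_A\ \text{ on }M,\qquad\qquad G_{B(x,2Ar)}f_{x,r}\ge c_A\ \text{ on }\cB(x,Ar).
\]
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ and $B'=B(x,r/4)$. Define
\[
e_n(y)=1-\E_y\exp\Big(-n\int_0^{\tau_B}\one_{B'}(X_t)\,dt\Big),\qquad f_n=n(1-e_n)\one_{B'} .
\]
Use the identity $1-e^{-a_\tau}=\int_0^\tau e^{-(a_\tau-a_t)}\,da_t$ with $a_t=n\int_0^t\one_{B'}(X_s)\,ds$. By the Markov property, $G_Bf_n=e_n\le1$. Since $B'$ is open, $e_n(y)$ increases to $\P_y(T_{B'}<\tau_B)$.

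Choose $z$ with $d(x,z)=r/2$. By \eqref{e:tube}, $e_n(z)\ge c$ for some $n$. Let $f_{x,r}=f_n$. The function $e_n$ is harmonic on $B(z,r/4)$, so $e_n\ge c$ on $B(z,r/8)$. The lower bound now follows from \eqref{e:tube} and the strong Markov property. Every ball of radius $r/4$ either misses $B'$ or lies in $B$, so the upper bound follows from Lemma \ref{l:escape}.
\end{proof}

Fix $o\in M$ and a free ultrafilter on $\mathbb N$. For $f\ge0$, define the limit along this ultrafilter
\[
\Pi(f)=\lim_n\frac{G_{B(o,n)}f(o)}{G_{B(o,n)}f_{o,1}(o)}\in[0,\infty],\qquad\text{and put}\qquad\capa(x,r)=\Pi(f_{x,r}).
\]
The functional $\Pi$ is finitely additive and positively homogeneous, and $\capa(o,1)=1$.

\begin{lemma}[Domination]\label{l:dom}
Let $K$ be a compact subset of a ball $U$. Suppose that $f,g\ge0$, that $g=0$ outside $K$, and that $G_Ug\le G_Uf$ on $K$. Then $\Pi(g)\le\Pi(f)$.
\end{lemma}

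\begin{proof}
Let $S_1=T_K$, and let $S_{i+1}$ be the first entrance into $K$ after the first exit from $U$ that follows $S_i$. Since paths have left limits, $S_i\to\infty$. For every ball $D\supseteq U$,
\[
G_Dg(o)=\sum_i\E_o[G_Ug(X_{S_i});\,S_i<\tau_D]\le\sum_i\E_o[G_Uf(X_{S_i});\,S_i<\tau_D]\le G_Df(o).\qedhere
\]
\end{proof}

If $d(x,y)\le r$ and $r/2\le s\le2r$, then Lemmas \ref{l:atom} and \ref{l:dom}, with $K=\cB(y,s)$ and $U=B(x,6r)$, give $\capa(y,s)\le C\capa(x,r)$. By iteration, $\capa$ is positive and finite, and for some $a>0$,
\begin{equation}\label{e:capcomp}
\frac{\capa(y,s)}{\capa(x,r)}\le C\Big(\frac{(r+s+d(x,y))^2}{rs}\Big)^a\qquad\text{for all }x,y,r,s .
\end{equation}
An \emph{$s$-net} is a maximal subset of $M$ with mutual distances at least $s$.

\begin{lemma}\label{l:subadd}
For every $K_0$, the following holds once $\Lambda$ is large enough. For all $x,r$ and every $(r/\Lambda)$-net $Z$,
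\[
\sum_{y\in Z\cap B(x,3r)}\capa(y,r/\Lambda)\ge K_0\capa(x,r).
\]
\end{lemma}

\begin{proof}
Let $s=r/\Lambda$ and $f=\sum_{y\in Z\cap B(x,3r)}f_{y,s}$. Every $z\in B(x,2r)$ is within $s$ of one of these points $y$, so $G_{B(z,3s)}f(z)\ge G_{B(y,2s)}f_{y,s}(z)\ge c$. Fix $n$, and start $X$ in $\cB(x,r)$. If $\Lambda$ is large, Lemma \ref{l:steps} shows that the first $n$ steps of size $3s$ all start before $\tau_{B(x,2r)}$ with probability at least $1/2$. Hence $G_{B(x,3r)}f\ge cn$ on $\cB(x,r)$, whereas $G_{B(x,3r)}f_{x,r}\le C$. By Lemma \ref{l:dom}, $\Pi(f)\ge cn\capa(x,r)$, with $c$ independent of $n$ and $\Lambda$.
\end{proof}

\subsection{Distributing mass across scales}

Let $r_k=\Lambda^{-k}$ for $k\in\mathbb Z$, and let $Z_k$ be an $r_k$-net. Write
\[
\capa_k(x)=\capa(x,r_k),\qquad \phi_k(x,y)=e^{-d(x,y)/r_k},\qquad S_k(x)=\sum_{y\in Z_{k+1}}\phi_k(x,y)\capa_{k+1}(y).
\]
By doubling, $\sum_{x\in Z_k}\phi_k(x,y)^{1/2}\le K_1$ for all $k$ and $y$, with $K_1$ independent of $\Lambda$. By Lemma \ref{l:subadd} we can fix $\Lambda\ge8$ so that $S_k\ge2K_1\capa_k$. From now on constants may depend on $\Lambda$. By \eqref{e:capcomp} and doubling,
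\begin{equation}\label{e:S}
2K_1\capa_k(x)\le S_k(x)\le\sum_{y\in Z_{k+1}}\phi_k(x,y)^{1/2}\capa_{k+1}(y)\le C\capa_k(x).
\end{equation}

Fix a large integer $N$; no constant will depend on it. Let $w_{-N}$ be a positive constant function, and define recursively
\[
w_{k+1}(y)=\sum_{x\in Z_k}\frac{w_k(x)\capa_k(x)}{S_k(x)}\,\phi_k(x,y)\qquad(y\in M).
\]
We claim that
\begin{equation}\label{e:w}
w_k(x)\le e^{d(x,y)/(8r_k)}w_k(y),\qquad\qquad c\,w_k\le w_{k+1}\le\tfrac12w_k .
\end{equation}
The first inequality holds because $\log\phi_{k-1}(z,\cdot)$ is Lipschitz with constant $1/(\Lambda r_k)$. With \eqref{e:S}, it gives $w_{k+1}(y)\le(2K_1)^{-1}w_k(y)\sum_x\phi_k(x,y)^{1/2}\le w_k(y)/2$. The lower bound comes from a single term with $d(x,y)<r_k$. Choose the constant $w_{-N}$ so that $w_0(o)=1$.

Let $\mu_k$ be the measure on $Z_k$ that gives mass $w_k(x)\capa_k(x)$ to $x$.

\begin{lemma}\label{l:mass}
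There is $L_1\ge2$ such that $\mu_N(B(x,L_1r_k))\asymp w_k(x)\capa_k(x)$ for all $x\in M$ and $|k|\le N$.
\end{lemma}

\begin{proof}
The kernel $p_j(x,y)=\phi_j(x,y)\capa_{j+1}(y)/S_j(x)$ from $Z_j$ to $Z_{j+1}$ is stochastic, and $\mu_{j+1}=\mu_jp_j$. By \eqref{e:S}, $\sum_yp_j(x,y)e^{d(x,y)/(2r_j)}\le C$. For $j\ge k$, Jensen's inequality then gives $\sum_yp_j(x,y)e^{d(x,y)/(4r_k)}\le C^{r_j/(2r_k)}$. Since $\sum_{j\ge k}r_j\le2r_k$, the kernel $Q=p_k\cdots p_{N-1}$ satisfies
\begin{equation}\label{e:moment}
\sum_yQ(z,y)e^{d(z,y)/(4r_k)}\le C\qquad(z\in Z_k).
\end{equation}
Choose $L_1$ so that $Q(z,B(z,(L_1-1)r_k))\ge1/2$. Taking $z\in Z_k$ within $r_k$ of $x$ gives the lower bound. For the upper bound, \eqref{e:moment}, \eqref{e:w} and \eqref{e:capcomp} give
\[
\mu_N(B(x,L_1r_k))\le Cw_k(x)\capa_k(x)\sum_{z\in Z_k}\Big(1+\frac{d(x,z)}{r_k}\Big)^{2a}e^{-d(x,z)/(8r_k)} .
\]
The last sum is bounded, by doubling.
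\end{proof}

Our approximate clock runs at the locally bounded rate $f^N=\sum_{y\in Z_N}w_N(y)f_{y,r_N}$.

\begin{prop}\label{p:potential}
If $|k|\le N-C$ and $r_{k+1}<r\le r_k$, then $G_{B(x,r)}f^N(x)\asymp w_k(x)$ for all $x\in M$.
\end{prop}

\begin{proof}
Fix $x$ and write $B_j=B(x,r_j)$. Let $g_j$ be the part of the sum defining $f^N$ with $y\in B(x,L_1r_j)$. It is a finite sum, agrees with $f^N$ on $B_j$, and vanishes outside $B(x,2L_1r_j)$. By Lemma \ref{l:mass},
\begin{equation}\label{e:Pig}
\Pi(g_j)\asymp w_j(x)\capa_j(x)\qquad(|j|\le N).
\end{equation}

\emph{Upper bound.} We sum over scales, as in Wolff potential estimates \cite{KiM}. For $k\le j<N$, the function $h_j=G_{B_j}f^N-G_{B_{j+1}}f^N$ is non-negative and harmonic on $B_{j+1}$. By $\EHI$ and Lemma \ref{l:atom},
\[
G_{B_j}g_j\ge h_j\ge h_j(x)/H\ge c\,h_j(x)\,G_{B_j}f_{x,r_{j+2}}\qquad\text{on }\cB(x,r_{j+2}).
\]
Lemma \ref{l:dom} gives $h_j(x)\capa_{j+2}(x)\le C\Pi(g_j)$, and so $h_j(x)\le Cw_j(x)$. Only a bounded number of terms of $f^N$ meet $B_N$, so $G_{B_N}f^N(x)\le Cw_N(x)$. Summing and using \eqref{e:w}, we get
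\begin{equation}\label{e:upper}
G_{B(x,r_k)}f^N(x)\le Cw_k(x)\qquad(x\in M,\ |k|\le N).
\end{equation}

\emph{Lower bound.} Let $K=\cB(x,2L_1r_k)$, $U=B(x,4L_1r_k)$ and $m=\sup_KG_Uf^N$. On $K$ we have $G_Ug_k\le m\le Cm\,G_Uf_{x,r_k}$. By Lemma \ref{l:dom} and \eqref{e:Pig}, $m\ge cw_k(x)$. So there is $z\in K$ with $G_Uf^N(z)\ge cw_k(x)$.

Let $B'=B(z,r_{k+l})$. By \eqref{e:upper} and \eqref{e:w}, $G_{B'}f^N(z)\le C2^{-l}w_k(x)$. If $l$ is a large constant, the function $G_Uf^N-G_{B'}f^N$ is therefore at least $cw_k(x)$ at $z$. It is non-negative and harmonic on $B'$, so $G_Uf^N\ge cw_k(x)$ on $\frac12B'$. By \eqref{e:tube} and the strong Markov property, $G_Uf^N(x)\ge cw_k(x)$. Shifting $k$ by a constant and using \eqref{e:w} completes the proof.
\end{proof}

\subsection{Construction of the clock}

We now let $N\to\infty$. By \eqref{e:w}, the normalization $w_0(o)=1$ and the Arzel\`a--Ascoli theorem, along a subsequence every $w_k$ converges locally uniformly to a positive function $\bar w_k$. The limits satisfy \eqref{e:w}. Therefore
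\[
\Psi(x,r)=\bar w_k(x)\qquad(r_{k+1}<r\le r_k)
\]
defines a scale function. We show that a further subsequence of $\Gamma^N_t=\int_0^tf^N(X_s)\,ds$ converges.

Fix an integer $R\ge1$. Let $K=\cB(o,R)$, $D=B(o,2R)$ and $v_N=G_D(f^N\one_K)$. By Proposition \ref{p:potential}, $\|v_N\|_\infty\le C_R$ for large $N$. If $x\in K$ and $\rho\le1$, then $v_N-G_{B(x,\rho)}(f^N\one_K)$ is harmonic on $B(x,\rho)$. So \eqref{e:holder} and Proposition \ref{p:potential} give
\[
|v_N(y)-v_N(x)|\le C_R\big((d(x,y)/\rho)^\theta+\rho^\alpha\big)\qquad\text{for }y\in B(x,\rho)\text{ and }N\ge N(R,\rho).
\]
By the proof of the Arzel\`a--Ascoli theorem, a subsequence of $(v_N)$ is uniformly Cauchy on $K$. It is then uniformly Cauchy on $M$, because $v_N(y)=\E_y[v_N(X_{T_K});\,T_K<\tau_D]$.

We use the classical energy argument for additive functionals \cite[Chapter IV]{BG}. Put $v=v_N-v_{N'}$ and $a_t=\int_0^{t\wedge\tau_D}((f^N-f^{N'})\one_K)(X_s)\,ds$. From $a_\infty^2=2\int_0^\infty(a_\infty-a_t)\,da_t$ and the Markov property,
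\[
\E_ya_\infty^2=2\,\E_y\int_0^\infty v(X_t)\,da_t\le4C_R\|v\|_\infty .
\]
The conditional expectation of $a_\infty$ given the past at time $t$ is $a_t+v(X_{t\wedge\tau_D})$. Hence Doob's inequality gives
\begin{equation}\label{e:L2}
\sup_y\ \E_y\sup_{t\le\tau_{B(o,R)}}|\Gamma^N_t-\Gamma^{N'}_t|^2\longrightarrow0
\end{equation}
as $N,N'\to\infty$ along the subsequence. Take a diagonal subsequence in $R$, along which the convergence in \eqref{e:L2} is geometrically fast. Then $\Gamma^N$ converges locally uniformly in $t$, $\P_y$-almost surely for every $y$. The set of paths on which this happens is stable under time shifts, and the limit $\Gamma$ is a finite continuous additive functional. By \eqref{e:L2} and Proposition \ref{p:potential},
\begin{equation}\label{e:EGamma}
\E_x\Gamma_{\tau_{B(x,r)}}\asymp\Psi(x,r)\qquad\text{for all }x,r .
\end{equation}

It remains to check that $\Gamma$ is strictly increasing and unbounded. The argument for \eqref{e:stay0} gives
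\begin{equation}\label{e:posGamma}
\P_x\big(\Gamma_{\tau_{B(x,r)}}>c\Psi(x,r)\big)\ge c .
\end{equation}
Letting $r\to\infty$, we get $\P_x(\Gamma_\infty=\infty)\ge c$ for every $x$. By L\'evy's zero--one law, this probability is $1$.

Next, every point $x$ is instantaneous. Otherwise $\tau_{\{x\}}>0$ almost surely by Blumenthal's law, and the strong Markov property forces $X_{\tau_{\{x\}}}\ne x$. This contradicts $\BO$ as $r\to0$. Thus $\tau_{B(x,r)}\to0$ as $r\to0$, and \eqref{e:posGamma} gives $\P_x(\Gamma_t>0\text{ for all }t>0)\ge c$. By Blumenthal's law this probability is $1$. The Markov property at rational times now shows that $\Gamma$ is strictly increasing.

The time change of $X$ by $\Gamma$ leaves $B(x,r)$ at time $\Gamma_{\tau_{B(x,r)}}$. By \eqref{e:EGamma} it satisfies $\EP$. This proves Theorem \ref{t:main}.\qed

\section{The counterexample}

In this section we prove Theorem \ref{t:counter}. For $n\ge1$, divide $[3+2^{-n},3+2^{-n+1})$ into consecutive half-open intervals of length $\ell_n=2^{-2^{n^2}}$. Their number is even. Select the first, the third, and so on. Let $\Sigma$ be the set of $z\in\R^d$ such that $|z|$ lies in a selected interval for some $n$. Put
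\[
j(r)=r^{-d}(1+r)^{-1/2},\qquad \nu(z)=j(|z|)+\one_\Sigma(z),\qquad \lambda(r)=\int_{|z|>r}j(|z|)\,dz .
\]
Let $X$ be the symmetric pure jump L\'evy process with L\'evy density $\nu$. It has finite variation and is the sum of its jumps. For $s\le r$, direct calculation gives
\begin{equation}\label{e:j}
\frac{j(s)}{j(r)}\le\Big(\frac rs\Big)^{d+1},\qquad 1\le\frac{\lambda(s)}{\lambda(r)}\le\frac rs,\qquad \int_{|z|\le s}|z|\nu(z)\,dz\le Cs^{d+1}j(s)\le Cs\lambda(s).
\end{equation}

\subsection{The process satisfies EHI}

We use a form of the small/flat Meyer decomposition of \cite{Mal}. Let $h\ge0$ be bounded and harmonic on $B(0,r)$, and set
\[
\mathcal A=\frac1{\lambda(r)}\int h(w)\,j(r\vee|w|)\,dw .
\]
We show that $h\asymp\mathcal A$ on $B(0,r/2)$.

Let $B(y,\rho)\subseteq B(0,r)$ and $s=\eps\rho$, where $\eps\le1/4$. Define $\hat\nu(z)=j(s)$ for $|z|\le s$, and $\hat\nu(z)=\nu(z)$ otherwise. Then $\hat\nu\le\nu$, $\hat\nu(z)\asymp j(s\vee|z|)$ and $\int\hat\nu\asymp\lambda(s)$. Write $X=X'+\hat X$, where $X'$ and $\hat X$ are independent, $\hat X_0=0$, and $\hat X$ has L\'evy density $\hat\nu$. Let $\hat T$ be the first jump time of $\hat X$, and let $\sigma$ be the minimum of $\hat T$ and the exit time of $X'$ from $B(y,\rho/2)$. Since $\sigma\le\tau_{B(y,\rho/2)}$, the strong Markov property gives $h(y)=\E_yh(X_\sigma)$.

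By \eqref{e:j}, the expected variation of $X'$ on $[0,\hat T]$ is at most $Cs$. So $\P_y(\sigma<\hat T)\le C\eps$, and on this event $X_\sigma\in B(y,\rho)$. On the complementary event, given $X'_{\hat T}=z\in B(0,r)$, the position $X_\sigma$ has density $\hat\nu(\cdot-z)/\int\hat\nu$. For such $z$,
\[
\frac s{2r}(r\vee|w|)\le s\vee|w-z|\le2(r\vee|w|).
\]
Using \eqref{e:j} again, we conclude that
\[
c(1-C\eps)_+\,\frac sr\,\mathcal A\ \le\ h(y)\ \le\ C\Big(\frac rs\Big)^{d+1}\mathcal A+C\eps\sup_{B(y,\rho)}h .
\]
With $\rho=r/4$ and $\eps$ small, the left inequality gives $h\ge c\mathcal A$ on $B(0,r/2)$. Let $m_n$ be the supremum of $h$ over $B(0,(1-2^{-n-1})r)$. With $\rho=2^{-n-2}r$, the right inequality gives $m_n\le C_\eps2^{n(d+1)}\mathcal A+C\eps\,m_{n+1}$. For small $\eps$, \eqref{e:absorb} yields $m_0\le C\mathcal A$. This proves $\EHI$.

\subsection{A harmonic function that is not H\"older continuous}

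Let $h(x)=\P_x(X_{\tau_{B(0,1)}}\in\Sigma)$. This function is harmonic on $B(0,1)$ and equals $\one_\Sigma$ outside $B(0,1)$. Suppose that \eqref{e:logmod} holds near $0$ for some $p>1$. By translation invariance, mollifications of $h$ are harmonic near $0$, so by Dynkin's formula the generator annihilates them there. Since $p>1$, dominated convergence gives
\begin{equation}\label{e:gen}
\int\big(h(y+z)-h(y)\big)j(|z|)\,dz+\int_\Sigma\big(h(y+z)-h(y)\big)\,dz=0\qquad\text{for small }|y| .
\end{equation}
We compare \eqref{e:gen} at $y$ and at $0$. Put $\delta(y)=(\log(1/|y|))^{1-p}$, and split the first integral at $|z|=\rho:=|y|^{1/2}$. The region $|z|\le\rho$ contributes $O(\delta(y))$ at each of the two points. The function $j(|z|)\one_{\{|z|>\rho\}}$ has a distributional gradient of mass $O(1/\rho)$. So the two contributions from $|z|>\rho$ differ by at most
\[
C|y|/\rho+\lambda(\rho)|h(y)-h(0)|=O(\delta(y)).
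\]
Hence the second integrals also differ by $O(\delta(y))$. Since $h=\one_\Sigma$ outside $B(0,1)$, this means that
\begin{equation}\label{e:shift}
\big|\{z\in\Sigma:z+y\notin\Sigma\}\big|\le C\delta(y).
\end{equation}

Take $y=(\ell_n,0,\dots,0)$. Suppose that $|z|$ lies in the upper half of a selected interval of length $\ell_n$, and that $z_1\ge|z|/2$. Then $|z|+\ell_n/2\le|z+y|\le|z|+\ell_n$, so $z+y\notin\Sigma$. The left side of \eqref{e:shift} is therefore at least $c2^{-n}$. The right side is at most $C2^{-(p-1)n^2}$. This is a contradiction for large $n$, and Theorem \ref{t:counter} is proved.\qed

\end{document}
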